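# Semisimplicity of the Small Quantum Cohomology of Isotropic Grassmannians

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper is devoted to the problem of deciding which generalized Grassmannians have semisimple small quantum cohomology. The answer is now known for all exceptional groups, but it is open for the symplectic and orthogonal ones. We settle the problem for several infinite families. For the submaximal Grassmannians $IG(n-1,2n)$ and $OG(n-1,2n+1)$ the answer is arithmetic: semisimplicity holds if and only if the Fano index has no odd divisor greater than $3$. For isotropic subspaces of dimension at most four we obtain a complete classification in all classical types. In particular, $IG(3,2n)$, $OG(3,2n+2)$ and $OG(4,2n+1)$ have semisimple small quantum cohomology. The proofs turn a nilpotent element into a relation among algebraic integers, which is then shown to be impossible.

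## 1. Introduction

Let $X=G/P$, with $P$ a maximal parabolic subgroup, and let $r$ be the Fano index of $X$. The small quantum cohomology of $X$ is a graded $\mathbb C[q]$-algebra with $\deg q=r$. Its specializations at nonzero values of $q$ are all isomorphic, and we denote any of them by $QH^\bullet(X)$. We are concerned with the following problem, which goes back to [CMP, CP] and is Question 1.1 of [HM].

**Problem.** *For which $X$ is the algebra $QH^\bullet(X)$ semisimple?*

Semisimplicity is the hypothesis under which the monodromy data in Dubrovin's conjecture [Du] are defined. For the *big* quantum cohomology of flag varieties we refer to the recent paper [LLYZ]. For the small one, the answer depends on $X$.

### 1.1. Known results

1. P.-E. Chaput, L. Manivel and N. Perrin proved semisimplicity for all minuscule and cominuscule varieties [CMP]. These include ordinary Grassmannians, quadrics and maximal isotropic Grassmannians.
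2. Chaput and Perrin studied the adjoint and coadjoint varieties, which include the Grassmannians of isotropic $2$-planes, and found large families for which semisimplicity fails [CP]. The non-reduced structure for $IG(2,2n)$ is described in [CKMPS].
3. D. Holmes and G. Muratore decided the last four exceptional cases by computer [HM].

The cases left open are therefore among the varieties
$$IG(k,2n),\qquad OG(k,2n+1),\qquad OG(k,2n+2),\qquad 2\le k<n, \tag{1.1}$$
which parametrize $k$-dimensional isotropic subspaces of a symplectic or orthogonal space. To the best of our knowledge, semisimplicity has not been proved in the literature for any infinite family of them with $k\ge3$.

### 1.2. Results for submaximal Grassmannians

**Theorem 1.1** (cf. Theorem 4.6). *Let $n\ge3$.*

1. *$QH^\bullet(IG(n-1,2n))$ is semisimple if and only if $n+2$ is of the form $2^s$ or $3\cdot2^s$.*
2. *$QH^\bullet(OG(n-1,2n+1))$ is semisimple if and only if $n+1$ is of the form $2^s$ or $3\cdot 2^s$.*

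In the symplectic case, for instance, semisimplicity holds exactly for $n=4,6,10,14,22,30,46,\dots$

### 1.3. Results for subspaces of small dimension

**Theorem 1.2** (cf. Theorem 5.4). *Let $X$ be one of the varieties (1.1), with $k\le4$. Then $QH^\bullet(X)$ is semisimple if and only if the Fano index of $X$ is even. Explicitly, for all $n>k$:*

| semisimple? | $k=2$ | $k=3$ | $k=4$ |
|---|---|---|---|
| $IG(k,2n)$ | no | **yes** | no |
| $OG(k,2n+1)$ | yes | no | **yes** |
| $OG(k,2n+2)$ | no | **yes** | no |

The new statements are those in boldface. By Theorem 1.1, parity does not suffice in general: the Grassmannian $IG(7,16)$ has index $10$, and its small quantum cohomology is not semisimple.

We do not solve the Problem completely. Our results leave undecided the varieties (1.1) of even index with $5\le k\le n-2$, and those members of the family $OG(n-1,2n+2)$, $n\ge 6$, which are not covered by Corollary 4.7.

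### 1.4. Plan of the paper

In Section 2 we rewrite the presentations of A. Buch, A. Kresch and H. Tamvakis as a single polynomial identity, and we dispose of the case of odd index. In Section 3 we introduce the finite schemes $Y_{r,k}$ governing the case of even index, and we show that their points have integral coordinates of bounded size. Theorem 1.1 is proved in Section 4, and Theorem 1.2 in Section 5.

## 2. Quantum cohomology of isotropic Grassmannians

### 2.1. Notations and preliminaries

For a power series $f(t)$ we denote by $[f]_j$ the coefficient of $t^j$, and we set
$$f^-(t):=f(-t),\qquad f_+:=\tfrac12(f+f^-),\qquad \vartheta f:=t\,\frac{df}{dt}.$$
In this Section $1\le k<n$, and $X,\ell,r$ are as follows.

| Type | $X$ | $\ell$ | $r$ | $\dim H^\bullet(X,\mathbb C)$ |
|---|---|---|---|---|
| $C$ | $IG(k,2n)$ | $n-k$ | $2n-k+1$ | $2^k\binom nk$ |
| $B$ | $OG(k,2n+1)$ | $n-k$ | $2n-k$ | $2^k\binom nk$ |
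| $D$ | $OG(k,2n+2)$ | $n-k+1$ | $2n-k+1$ | $2^k\binom{n+1}k$ |

Let $c(t)=\sum_{p=0}^{n+\ell}c_pt^p$ be the Chern polynomial of the tautological quotient bundle. Let $d(t)=\sum d_jt^j$ be the inverse of $c^-(t)$ with respect to the quantum product.

**Theorem 2.1** ([BKT, Sections 1–3]). *The algebra $QH^\bullet(X)$ is generated by the classes $c_p$, together with a class $\xi$ of degree $\ell$ in type $D$. One has $d_j=0$ for $k<j<r$, and moreover:*

- *in type $C$, $[cc^-]_{2j}=(-1)^{r-1}q\,c_{2j-r}$ for $\ell<j\le n$;*
- *in type $B$, $d_r=-2q$ and $[cc^-]_{2j}=0$ for $\ell<j\le n$;*
- *in type $D$, $d_r=2q$, $\ \xi d_k=0$, $\ [cc^-]_{2\ell}=(-1)^\ell\xi^2$, and $[cc^-]_{2j}=0$ for $\ell<j\le n$.*

In [BKT] the orthogonal relations are written over $\mathbb Z$, in terms of special Schubert classes $\tau_p$. One has $c_p=\tau_p$ for $p<\ell$ and $c_p=2\tau_p$ for $p>\ell$. In type $B$ one has $c_\ell=\tau_\ell$, while in type $D$ one has $c_\ell=\tau_\ell+\tau'_\ell$ and $\xi=\tau_\ell-\tau_\ell'$. The form given above results from these substitutions and from the identities $\sum_p(-1)^pc_pd_{j-p}=0$ for $j>0$.

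### 2.2. A uniform presentation

Consider polynomials with indeterminate coefficients
$$a(t)=1+e_1t+\dots+e_kt^k,\qquad b(t)=1+b_1t^2+\dots+b_\ell t^{2\ell}.$$

**Proposition 2.2.** *Put $Q=q/2,\,-2q,\,2q$ in types $C,B,D$ respectively. Then $\operatorname{Spec}QH^\bullet(X)$ is the scheme of pairs $(a,b)$ such that*
$$a\,a^-\,b+Q\,t^r\big(a^-+(-1)^ra\big)=1. \tag{2.1}$$
*In type $D$ one adjoins a variable $\xi$ and the equations $b_\ell=(-1)^\ell\xi^2$, $\ \xi e_k=0$.*

*Proof.* In $QH^\bullet(X)[t]$, let $a$ be the truncation of $d$ to degree $k$, and let $b$ be the truncation of $cc^-$ to degree $2\ell$. Put $\hat c=c+Qt^r$ in type $C$, and $\hat c=c$ otherwise. Since $2r\ge2n+2$, the quadratic relations of Theorem 2.1 say that
$$\hat c\,\hat c^-\equiv b \pmod{t^{2n+2}}. \tag{2.2}$$

We claim that $\hat c=ab+Qt^r$. In type $C$, (2.2) gives $c\equiv bd\equiv ab$ modulo $t^r$, and both $c$ and $ab$ have degree less than $r$. In types $B$ and $D$ it gives $c\equiv ab+Qt^r$ modulo $t^{r+1}$, and both sides have degree at most $r$. In type $D$ the last assertion uses $\xi^2d_k=0$. The claim follows.

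We substitute this expression in (2.2) and cancel the invertible series $b$. This gives (2.1) modulo $t^{2n+2}$. The left side of (2.1) is an even polynomial of degree at most $2n$, so (2.1) holds. Hence the coordinate ring $R$ of the scheme in the statement surjects onto $QH^\bullet(X)$.

It remains to compare dimensions. Give $e_j,b_j,\xi$ the degrees $j,2j,\ell$, and eliminate $b_\ell$ in type $D$. There are as many equations as variables. Their leading forms are the coefficients of $aa^-b-1$, together with $\xi e_k$ in type $D$. These forms vanish simultaneously only at the origin, so they are a regular sequence. Consequently $\dim R$ is the product of their degrees divided by the product of the degrees of the variables. This number is $2^k\binom nk$ in types $B,C$, and $2^k\binom{n+1}k$ in type $D$. $\square$

From now on we choose $q$ so that $2Q=1$. The algebra $QH^\bullet(X)$ is semisimple exactly when its spectrum is reduced, that is, when all its Zariski tangent spaces vanish.

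### 2.3. The case of odd index

We do not claim the next statement as new; compare [CP].

**Proposition 2.3.** *If $r$ is odd and $k\geq2$, then $QH^\bullet(X)$ is not semisimple.*

*Proof.* The pair $a=b=1$, with $\xi=0$ in type $D$, solves (2.1). The linearized equation at this point is
$$\delta a+\delta a^-+\delta b+Qt^r(\delta a^--\delta a)=0.$$
It is solved by $\delta a=t^2$, $\delta b=-2t^2$. In type $D$ this vector also satisfies the additional linearized equations, because $\ell\ge2$. $\square$

## 3. The schemes $Y_{r,k}$

### 3.1. Definition and first properties

**Definition 3.1.** Let $r$ be even, let $1\le k<r$, and put $m=\lfloor (r-k)/2\rfloor$. We denote by $Y_{r,k}$ the scheme of pairs $(a,b)$ with $a(0)=b(0)=1$, $\deg a\le k$, and $b$ even of degree at most $2m$, such that
$$a\,a^-\,b+t^ra_+=1. \tag{3.1}$$

This scheme is defined over $\mathbb Q$. By the argument with leading forms used above, it is finite and nonempty. If $X$ is of type $B$ or $C$ and has even index, then $\operatorname{Spec}QH^\bullet(X)=Y_{r,k}$. Here $k$ is even in type $B$ and odd in type $C$.

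**Lemma 3.2.** *If $k$ is even, then $Y_{r,k}$ is the disjoint union of the subscheme $\{e_k=0\}=Y_{r,k-1}$ and the subscheme $\{e_kb_m=-1\}$.*

*Proof.* The coefficient of $t^{r+k}$ in (3.1) is $e_k(e_kb_m+1)$, and the two factors generate the unit ideal. $\square$

### 3.2. Integrality of the Chern roots

**Lemma 3.3.** *Let $(a,b)$ be a point of $Y_{r,k}$ with $\deg a=\kappa\ge1$. Write*
$$a=\prod_{i=1}^\kappa(1+x_it),\qquad \Pi:=\prod_{i<j}(x_i+x_j).$$

1. *The $x_i$, and the coefficients of $a$ and $b$, are algebraic integers.*
2. *$|x_i|^r\le2^{\kappa-1}$ for all $i$.*
3. *$\Pi^2=e_\kappa^{\,r+\kappa-1}$.*

*Proof.* At $t=-1/x_i$ we have $a=0$ and $a_+=a^-/2$. Thus (3.1) becomes
$$x_i^{\,r+\kappa-1}=\prod_{j\ne i}(x_i+x_j). \tag{3.2}$$
The product of these equations gives (3).

The $x_i$ are algebraic because $Y_{r,k}$ is finite over $\mathbb Q$. Fix an absolute value on $\overline{\mathbb Q}$, and apply (3.2) to an $x_i$ of maximal absolute value $M$. We get $M^r\le1$ in the non-archimedean case and $M^r\le2^{\kappa-1}$ in the archimedean one. This proves (2) and the integrality of $a$. Finally, the power series $b=(1-t^ra_+)/(aa^-)$ has integral coefficients because $a(0)=1$. $\square$

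Part (1) is trivially true for $a=1$ as well.

**Remark 3.4.** Equations (3.2) are the relations among quantum Chern roots suggested by the abelian/non-abelian correspondence of [BCK]. For their gauge-theoretic derivation see [GSZ].

We shall use the following classical observation twice. Every Galois conjugate of a point of $Y_{r,k}$ is again a point of $Y_{r,k}$, and a nonzero algebraic integer has a conjugate of modulus at least $1$. Hence one chosen nonzero algebraic integer attached to a point may be assumed to have modulus at least $1$.

## 4. Proof of the criterion for submaximal Grassmannians

In this Section $r\ge4$ is even. We study $Y_{r,r-2}$ and its open and closed subscheme $Y_{r,r-3}$. On both of them $b=1+\beta t^2$.

### 4.1. Factorization of a trinomial

Put $g:=t^r+2ab$. By (3.1) we have
$$g\,g^-=t^{2r}+4b=t^{2r}+4\beta t^2+4. \tag{4.1}$$
In particular $g$ has degree $r$. We also set
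$$\hat g:=\vartheta g-rg,\qquad \hat b:=\vartheta b-2rb=-2\big(r+(r-1)\beta t^2\big).$$
Then $\deg\hat g<r$, and applying $\vartheta-2r$ to (4.1) gives
$$\hat g\,g^-+g\,\hat g^-=4\hat b. \tag{4.2}$$

**Lemma 4.1.** *Let $(a,b)$ be a non-reduced point of $Y_{r,r-2}$.*

1. *If $\beta\ne0$, then $r+(r-1)\beta t^2$ divides $\hat g$.*
2. *If $\beta=0$, then $\deg a<r-3$.*

*Proof.* The roots of (4.1) are algebraic integers by Lemma 3.3. A multiple root would satisfy $(r-1)t^{2r}=4$, which is impossible since $r-1\ge3$ is odd. Hence $g$ and $g^-$ are coprime.

Let $(\delta a,\delta b)$ be a nonzero tangent vector, and put $\delta g=2(b\,\delta a+a\,\delta b)$. Then
$$\delta g\,g^-+g\,\delta g^-=4\,\delta b. \tag{4.3}$$
The coefficient of $t^{2r}$ shows that $\deg\delta g<r$. If $\delta b=0$, then $g$ divides $\delta g$, so that $\delta g=0$ and $\delta a=0$. We may therefore normalize $\delta b=t^2$.

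Put $S:=\hat b\,\delta g-\hat g\,\delta b$. By (4.2) and (4.3) we have $Sg^-+gS^-=0$. Thus $S$ is the product of $g$ and an odd polynomial. Since $\deg S\le r+1$, we get $S=\lambda\,tg$ for a constant $\lambda$.

Suppose that $\beta\neq0$. Modulo $b$ we have
$$\delta g\equiv2a\,\delta b,\qquad \hat g\equiv2a\,\vartheta b,\qquad \hat b\equiv\vartheta b,\qquad g\equiv t^r.$$
Hence $\lambda t^{r+1}\equiv S\equiv0$, and $\lambda=0$. So $\hat b$ divides $t^2\hat g$. As $\hat b(0)\neq0$, this proves (1).

Suppose that $\beta=0$. By Lemma 3.2, both $a$ and $\delta a$ have degree at most $r-3$. So does $\hat g$. Then $\deg S<r$, and again $S=0$. The coefficient of $t^{r-1}$ in $S$ is $(6-4r)e_{r-3}$, which proves (2). $\square$

### 4.2. Reduction at the prime $2$

Fix an absolute value $|\cdot|_2$ on $\overline{\mathbb Q}$ extending the $2$-adic one.

**Proposition 4.2.** *Every point of $Y_{r,r-2}$ with $e_{r-2}\ne0$ is reduced.*

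*Proof.* By Lemma 3.2 we have $e_{r-2}\beta=-1$, so $\beta$ is an algebraic unit. Suppose that the point is non-reduced. By Lemma 4.1, the even part of $\hat g$ vanishes when $t^2$ equals
$$y:=-\frac{r}{(r-1)\beta}.$$
This means that
$$r=\sum_{0<2i<r}(2i-r)\,[ab]_{2i}\;y^{i}.$$
Now $|y|_2=|r|_2$, the numbers $[ab]_{2i}$ are integral, and each $2i-r$ is even. So every term on the right has absolute value less than $|r|_2$, a contradiction. $\square$

At a point of $Y_{r,r-3}$ the polynomial $g$ is monic. We write
$$g=t^r+2\sum_{i=1}^rh_it^{r-i},$$
where the $h_i$ are algebraic integers and $h_r=1$. Let $\nu$ be the least index with $h_\nu\ne0$.

**Lemma 4.3.** *The number $\nu$ is odd, and it does not exceed the largest odd divisor $r'$ of $r$.*

*Proof.* Put $H(x)=\sum_ih_ix^i$. Equation (4.1) is equivalent to
$$H_++H\,H^-=x^{2r}+\beta x^{2r-2}. \tag{4.4}$$
The right side has no terms of degree at most $r$. If $\nu$ were even, the coefficient of $x^\nu$ on the left would be $h_\nu\neq 0$. So $\nu$ is odd.

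In the residue field of $|\cdot|_2$ we have $HH^-=\sum h_i^2x^{2i}$. There (4.4) gives $h_{2i}=h_i^2$ for $2i\le r$. Since $h_r=1$, it follows that $h_{r'}\neq0$. $\square$

### 4.3. The reduced cases

**Proposition 4.4.** *If $r'\le3$, then $Y_{r,r-3}$ is reduced.*

*Proof.* The scheme $Y_{4,1}$ is given by $\beta=e_1^2$, $e_1^4=1$, so we may assume $r\ge6$. Let $(a,b)$ be a non-reduced point. By Lemma 4.3, either $\nu=1$, or else $\nu=3$ and $3\mid r$. In both cases $2\nu$ is prime to $r-1$.

If $\beta=0$, then $\deg a=r-\nu\ge r-3$, which contradicts Lemma 4.1. Hence $\beta\ne0$, and
$$\hat g=\big(r+(r-1)\beta t^2\big)\,u(t)$$
for some polynomial $u$.

Consider a place dividing $r-1$. There the first factor is integral and has a unit constant term. Dividing as power series, we see that $u$ is integral at this place. The leading coefficient of $\hat g$ is $-2\nu h_\nu$, so $h_\nu/(r-1)$ is integral at this place. It is obviously integral at all other finite places. Thus $h_\nu/(r-1)$ is a nonzero algebraic integer, and after a Galois conjugation we may assume that
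$$|h_\nu|\ge r-1 .$$

Let $z_1,\dots,z_r$ be the roots of $g$, and put $\rho=\max|z_i|$. Newton's identities give $\sum z_i^\nu=-2\nu h_\nu$. Therefore
$$\rho^\nu\ge\frac{2\nu(r-1)}r\ge\frac{5\nu}3 .$$
For $\nu=1$ and for $\nu=3$ this implies $\rho\ge5/3$.

On the other hand, the coefficient of $t^2$ in (3.1) gives $\beta=e_1^2-2e_2=\sum x_i^2$. By Lemma 3.3 we have $|x_i|<2$, so $|\beta|\le4(r-3)$. The $z_i$ are roots of (4.1), and hence
$$\left(\tfrac53\right)^{2r-2}\le\rho^{2r-2}\le4|\beta|+4\rho^{-2}<16(r-3)+2 .$$
For $r=6$ the left side exceeds $165$, while the right side is $50$. When $r$ increases by $2$, the left side is multiplied by more than $7$ and the right side by less than $2$. So the inequality is false for all even $r\ge6$. $\square$

### 4.4. The non-reduced cases

**Proposition 4.5.** *If $r$ has an odd divisor $p\ge5$, then $Y_{r,r-3}$ is not reduced.*

*Proof.* The number $s=r/p$ is even. Choose a point $(\alpha,1)$ of the nonempty scheme $Y_{s,s-1}$. Since $p$ is odd, the pair $a(t)=\alpha(t^p)$, $b=1$ satisfies (3.1). It is a point of $Y_{r,r-3}$, because $\deg a\le r-p$.

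The tangent space at this point is the kernel of the linear map
$$(\delta a,\delta b)\longmapsto a^-\delta a+a\,\delta a^-+aa^-\delta b+t^r(\delta a)_+ .$$
Here $\delta a$ lies in the span of $t,\dots,t^{r-3}$, and $\delta b$ is a multiple of $t^2$. The target is the span of $t^2,t^4,\dots,t^{2r-4}$. The map preserves exponents modulo $p$.

We count the basis vectors whose exponent is congruent to $2$. Since $p\ge5$, none of $r-2,r-1,r$ is congruent to $2$. So there are $s$ such vectors for $\delta a$, and one more for $\delta b$. In the target there are only $s$. The kernel is therefore nonzero. $\square$

**Theorem 4.6.** *Let $n\ge 3$, and let $X$ be $IG(n-1,2n)$ or $OG(n-1,2n+1)$. Then $QH^\bullet(X)$ is semisimple if and only if the Fano index of $X$ has no odd divisor greater than $3$.*

*Proof.* The index is $r=n+2$ or $r=n+1$ respectively, so $r\ge4$. If $r$ is odd, then $r\ge5$ and Proposition 2.3 applies.

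If $r$ is even, the spectrum is $Y_{r,r-3}$ or $Y_{r,r-2}$ respectively. By Lemma 3.2 and Proposition 4.2, one of these schemes is reduced if and only if the other is. We conclude by Propositions 4.4 and 4.5. $\square$

**Corollary 4.7.** *If $n\geq3$ and $n+2$ has an odd divisor greater than $3$, then $QH^\bullet(OG(n-1,2n+2))$ is not semisimple.*

*Proof.* Here $r=n+2$, and by Proposition 2.3 we may assume that $r$ is even. The closed subscheme $\{\xi=0\}$ of the spectrum is $Y_{r,r-3}$, which has a nonzero tangent vector by Proposition 4.5. $\square$

## 5. Proof of the criterion for subspaces of dimension at most four

### 5.1. A necessary condition for non-reducedness

The following statement holds for every $k$. Put
$$\tilde a:=ra+\vartheta a=\sum_{j=0}^k(r+j)\,e_jt^j,\qquad e_0=1.$$

**Proposition 5.1.** *If $(a,b)$ is a non-reduced point of $Y_{r,k}$ with $e_k\ne0$, then the even and the odd part of $\tilde a$ have a common root, necessarily nonzero.*

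*Proof.* By (3.1), the polynomials $a$ and $a^-$ are coprime. Write (3.1) as
$$a\,G+\tfrac12t^ra^-=1,\qquad G:=a^-b+\tfrac12t^r.$$
Let $(\delta a,\delta b)$ be a nonzero tangent vector. Then $\delta a\neq0$, since otherwise $aa^-\delta b=0$. Applying $\delta$ and $\vartheta$ to the last equation, we obtain the congruences modulo $a$
$$\delta a\cdot G+\tfrac12t^r\,\delta a^-\equiv0,\qquad \tilde a\cdot G+\tfrac12t^r\,\tilde a^-\equiv0 .$$
Since $t$ is invertible modulo $a$, elimination of $G$ shows that $a$ divides
$$W:=\delta a\cdot\tilde a^--\delta a^-\cdot\tilde a .$$
The polynomial $W$ is odd, so $a^-$ divides it too. But $\deg W\le2k-1$, whereas $\deg(aa^-)=2k$. Hence $W=0$.

Suppose that $\tilde a$ and $\tilde a^-$ were coprime. Then $\tilde a$ would divide $\delta a$. Since $\deg\tilde a=k$, the polynomial $\delta a$ would be a nonzero constant multiple of $\tilde a$. This is impossible, because $\delta a(0)=0$ and $\tilde a(0)=r$. $\square$

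### 5.2. The cases $k\le3$

**Proposition 5.2.** *For every even $r\ge4$, the schemes $Y_{r,1}$, $Y_{r,2}$, $Y_{r,3}$ are reduced. Moreover, $e_3$ vanishes nowhere on $Y_{r,3}$.*

*Proof.* **Case $k=1$.** Here $\deg b\le r-2$, so (3.1) excludes $a=1$. The even part of $\tilde a$ is the nonzero constant $r$, and Proposition 5.1 applies.

**Case $k=2$.** By Lemma 3.2 and the previous case, we may assume $e_2\ne0$. Then $e_1=\Pi\ne0$ by Lemma 3.3. So the odd part of $\tilde a$ has no nonzero root.

**Case $k=3$.** Here $\deg b\le r-4$. If $\deg a=2$, the two summands in (3.1) have degrees at most $r$ and exactly $r+2$. If $\deg a\le1$, they have degrees at most $r-2$ and exactly $r$. Both are impossible, so $e_3\ne0$.

At a non-reduced point, Proposition 5.1 gives a number $y$ with
$$r+(r+2)e_2y=0,\qquad (r+1)e_1+(r+3)e_3y=0 .$$
Hence $(r+1)(r+2)e_1e_2=r(r+3)e_3$. Since $\Pi=e_1e_2-e_3$, this reads
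$$(r+1)(r+2)\,\Pi=-2e_3 .$$
By Lemma 3.3 we have $\Pi=\pm e_3^{\,r/2+1}$. Therefore
$$e_3^{\,r/2}=\mp\frac{2}{(r+1)(r+2)},$$
which contradicts the integrality of $e_3$. $\square$

### 5.3. The case $k=4$

**Proposition 5.3.** *For every even $r\ge6$, the scheme $Y_{r,4}$ is reduced.*

*Proof.* By Lemma 3.2 and Proposition 5.2, it suffices to consider points with $e_4\ne0$. For $r=6$ these are reduced by Proposition 4.2. So let $r\ge8$, and suppose that such a point is non-reduced.

Put $\tilde e_j=(r+j)e_j$. By Proposition 5.1, the polynomials $\tilde e_0+\tilde e_2y+\tilde e_4y^2$ and $\tilde e_1+\tilde e_3y$ have a common root. Consequently
$$\tilde e_1\tilde e_2\tilde e_3-\tilde e_0\tilde e_3^{\,2}-\tilde e_1^{\,2}\tilde e_4=0 .$$
Since $\Pi=e_1e_2e_3-e_3^2-e_1^2e_4$, this is equivalent to
$$(r+1)(r+2)(r+3)\,\Pi+2(r+3)\,e_3^2+2(r+1)\,e_1^2e_4=0. \tag{5.1}$$

After a Galois conjugation we may assume that $\gamma:=|e_4|^{1/4}\ge1$. Put $\rho_i=|x_i|/\gamma$. Then $\rho_1\rho_2\rho_3\rho_4=1$, and Lemma 3.3 gives $\rho_i\le2^{3/8}<1.3$.

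In the coordinates $\log\rho_i$, the conditions $\prod\rho_i=1$ and $\rho_i\le1.3$ define a simplex. Its vertices correspond to the permutations of $(1.3,\,1.3,\,1.3,\,1.3^{-3})$. The functions $\sum\rho_i$ and $\sum\rho_i^{-1}$ are convex in these coordinates, so they attain their maxima at the vertices. There both are less than $4.51$. It follows that
$$|e_1^2e_4|<21\gamma^6,\qquad |e_3^2|<21\gamma^6 .$$
By Lemma 3.3 we also have $|\Pi|=\gamma^{2(r+3)}\ge\gamma^6$. Substituting in (5.1), we obtain
$$(r+1)(r+2)(r+3)<21\,(4r+8),$$
that is, $(r+1)(r+3)<84$. This is false for $r\ge8$. $\square$

### 5.4. Conclusion

**Theorem 5.4.** *Let $X$ be one of the varieties (1.1), with $k\le4$. Then $QH^\bullet(X)$ is semisimple if and only if $r$ is even.*

*Proof.* Necessity is Proposition 2.3, so let $r$ be even. In types $B$ and $C$ the spectrum is $Y_{r,k}$, which is reduced by Propositions 5.2 and 5.3.

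In type $D$ we must have $k=3$. Let $Z$ be the spectrum, as described in Proposition 2.2. Its closed subscheme $\{\xi=0\}$ is $Y_{r,3}$, on which $e_3$ does not vanish. Hence $Z$ is covered by the open subschemes $\{e_3\ne0\}$ and $\{\xi\ne0\}$.

On the first one, the relation $\xi e_3=0$ gives $\xi=0$, so it equals $Y_{r,3}$. On the second one it gives $e_3=0$. That subscheme is thus the étale double cover $\xi^2=(-1)^\ell b_\ell$ of the open subscheme $\{b_\ell\ne0\}$ of $Y_{r,2}$. Both are reduced by Proposition 5.2. $\square$
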